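\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\proof}{\noindent{\itshape Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}
\title{\bfseries Critical level statistics in bars and slabs:\\
two-sided bounds on the shape dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations show that the level spacing distribution at the 3d Anderson
transition changes with the aspect ratio $q$ of the sample. We derive this
effect, without expanding in the inverse conductance, for disorder with a
Lorentzian component of any width. The size is sent to infinity at fixed $q$.
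Two properties that are found numerically at the transition serve as input:
the mean conductance $g$ of a block of fixed shape is bounded, and the level
compressibility $\chi$ of a cube is less than one. From these we prove that
$I_c=\av{s^2}/2$ obeys $c/q\le 1-I_c\le C(1+g)\ln q/q$ in bars, and that
$\chi$ is the same for all $q$. If films are localized on the scale of their
thickness, slabs obey $cq^2\le 1-I_c\le Cq^2\ln^2q$. The symmetry
$q\leftrightarrow1/q$ suggested by the numerical data is then impossible.
\end{abstract}

\section{Introduction}
Neighbouring levels of a disordered metal repel each other, while those of an
Anderson insulator are uncorrelated. At the transition between the two,
simulations find a third spacing distribution $P_c(s)$ that does not change
with the size of the sample \cite{Sh}. It does change with the boundary
conditions \cite{BMP} and, as Potempa and Schweitzer discovered \cite{PS},
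with the shape. They diagonalized periodic cuboids $L_0^2\times L_z$ with
$q=L_z/L_0$ between $0.1$ and $20$. The quantity $I_c(q)=\av{s^2}/2$ was about
$0.705$ for the cube and rose towards the Poisson value $1$ for both bars and
slabs. Their data also suggested the symmetry $I_c(q)=I_c(1/q)$. Related
effects occur for anisotropic hopping \cite{MRS}.

The analytical treatments of shape effects expand in the inverse conductance
\cite{KM,KY}, which is not small at the 3d transition. The Poisson limit for
long bars and the universality of the compressibility have been argued on
physical and numerical grounds \cite{BMP,Mir}. A logarithmic level repulsion
in insulators follows from Mott's argument \cite{Mott} and from the sigma
model for weakly disordered wires \cite{Mic}. Proofs of Poisson statistics
\cite{Min,FZ} need the ratio of sample size to localization length to
diverge, whereas at the critical point this ratio is fixed by $q$. To our
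knowledge, no controlled result on $P_c(s)$ as a function of $q$ is available
in three dimensions.

Here we prove upper and lower bounds on $1-I_c(q)$ that survive the
limit of infinite size at fixed $q$. They match up to logarithms, and they
give different powers for bars and slabs. The theorems hold at any energy and
disorder. The critical point enters only through the three numbers $g$,
$\chi$ and $K_2$ defined below, and the last is needed for slabs alone.

Several tools come from earlier work. A Lorentzian site energy acts on average
as an absorber \cite{Llo}. Averaging over one phase is equivalent to a
single-channel voltage probe \cite{PSFB}, and Sabot \cite{Sab} gave a
continuous-time form of the resulting recursion for $|G_{xy}|^2$. That a wire
localizes once its conductance falls below one is Thouless's idea \cite{Th}.
We implement it by the fractional moment method \cite{ASFH,AENSS}. Our level
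counting uses spectral averaging and interlacing, as in Ref.~\cite{CGK}.

\section{Model}
On the periodic cuboid $\Lambda$ of size $L_0^2\times L_z$ we take
\begin{equation}
H=\sum_x v_x|x\rangle\langle x|+\sum_{|x-y|=1}|x\rangle\langle y|,
\qquad v_x=u_x+\gamma c_x .
\end{equation}
The $c_x$ have density $1/\pi(1+c^2)$, the $u_x$ have any common distribution,
all are independent, and $\gamma>0$. The choice $u=0$ is the Lloyd model. It
has a transition at $\gamma\approx4.3$, $E=0$, with the same critical exponent
and conductance distribution as for box disorder \cite{SO}. A box distribution
for $u$ gives the model of Ref.~\cite{PS} plus an arbitrarily narrow
Lorentzian. The density $\rho$ of $v_x$ is Lipschitz and at most
$1/\pi\gamma$.

Fix an energy $E$. The mean density of states per site at $E$ tends to a
limit $\nu>0$, because averaging over the $c_x$ replaces $E$ by $E+i\gamma$.
Put
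\[
\ell=\min(L_0,L_z),\qquad \lambda=|\Lambda|/\ell^3,\qquad
\Delta=1/\nu|\Lambda|,\qquad \kappa=1/\pi\gamma\nu\ge1 .
\]
We let $\ell\to\infty$ with $L_z/L_0\to q$, and $o(1)$ refers to this limit.
Thus $\lambda\to q$ for bars and $\lambda\to q^{-2}$ for slabs. Let $N(a,b]$
be the number of levels in $(E+a\Delta,E+b\Delta]$, and let $\Var_q(s)$ be the
variance of $N(0,s]$. Constants $C$ depend only on $E$, $\gamma$ and the law
of $u$.

We use the Wegner and Minami estimates \cite{Weg,Min,GV} for
$G=(H-z)^{-1}$, $\im z>0$:
\begin{equation}\label{WM}
\av{\im G_{xx}}\le\gamma^{-1},\qquad
\av{\det(\im G)|_{\{x,y\}}}\le\gamma^{-2}.
\end{equation}
They need only the average over $v_x$, respectively $v_x$ and $v_y$, and they
allow absorbing potentials on other sites. For a set $Y$, an interval $J$ and
$P=\one_Y\one_J(H)\one_Y$ they give
\begin{equation}\label{WM2}
\av{\tr P}\le|Y||J|/\pi\gamma,\qquad
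\av{(\tr P)^2-\tr P^2}\le(|Y||J|/\gamma)^2 .
\end{equation}
Also, replacing $\gamma c_x$ by $(\gamma+\eta)c_x-\omega$ on all sites has a
likelihood ratio of mean square
\begin{equation}\label{LR}
\Bigl[1+\frac{\omega^2+\eta^2}{2\gamma(\gamma+\eta)}\Bigr]^{|\Lambda|}
=1+o(1)\qquad\text{if }\omega,\eta=O(\Delta).
\end{equation}
By (\ref{WM2}) and (\ref{LR}), the scaled levels converge along subsequences
to simple stationary point processes of unit density. The symbols $P_c(s,q)$
and $I_c(q)$ refer to any such limit. If $P_0(s)$ is its probability of an
empty interval of length $s$, then $\int_s^\infty P_c=-P_0'(s)$ and
$I_c=\int_0^\infty P_0$ \cite{DVJ}.

A lead of strength $\gamma_a$ at the site $x_a$ adds $-i\gamma_a$ to the
potential there. We call $x$ \emph{open} if $\gamma c_x$ is replaced by
$-i\gamma$. At real energies the resolvent exists almost surely, and
$S_{ab}=\delta_{ab}+2i\sqrt{\gamma_a\gamma_b}\,G_{x_ax_b}$ is unitary and
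symmetric. The transmission between two sets of leads is
$T(X,Y)=\sum_{a\in X,b\in Y}|S_{ab}|^2$.

A \emph{conductor} is a finite set $U$ with two disjoint contact sets $U^\pm$.
Its Landauer conductance $T(U)$ is $T(U^-,U^+)$ at energy $E$, with $U$
isolated and the contacts open. We write $F(U)=\av{T(U)^{1/4}}$. For a shell
$B\setminus A$ the contacts are the sites adjacent to $A$ and the set
$\partial B$ of sites with a neighbour outside $B$. The cube of side $2R+1$
is called $B_R$. The three input numbers are as follows.
\begin{itemize}
\item $g$ is the supremum over $R\ge2$ of the mean conductance of a hard-wall
block of length $R$ and cross-section $(4R+1)^2$, contacted at its end faces.
\item $\chi=\liminf_{\sigma\to\infty}\limsup_{\ell\to\infty}
\Var_1(\sigma)/\sigma$ is the level compressibility of the cube.
\item Take a lattice that is infinite in $k=1$ or $2$ directions and has
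period $\ell$ in the others. Let $Q_j$ be concentric boxes of side
$(2j+1)K\ell$ in the infinite directions, filling the periodic ones. Then
$K_k$ is the least integer $K$ with $\av{T(Q_1\setminus Q_0)}\le g_0$ for all
large $\ell$. The constant $g_0(\gamma)>0$ is fixed in Lemma~\ref{shell}.
\end{itemize}
A size independent conductance is what characterizes the critical point in
scaling theory \cite{AALR}, and it is observed numerically \cite{SO}.
Simulations with box disorder give $\chi\approx0.3$ \cite{NRS}. The condition
$K_2<\infty$ says that the localization length of a film is at most a multiple
of its thickness, which scaling theory also predicts. Localization in strictly
two dimensions has recently been proved for box disorder \cite{OAI}. We do not
prove that $g<\infty$, $\chi<1$ or $K_2<\infty$ at a mobility edge.

\section{Results and Discussion}
In all three theorems we assume $g<\infty$. Constants $c>0$ may depend on the
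model and on $E$, but not on $q$.

\begin{theorem}[bars]\label{bar}
For $q\ge2$,
\[
0\le1-I_c(q)\le C(1+g)\,\frac{\ln q}{q}.
\]
If $\chi<1$, then $1-I_c(q)\ge c/q$ for all $q\ge1$.
\end{theorem}

\begin{theorem}[slabs]\label{slab}
Let $K_2<\infty$. For $q\le1/2$,
\[
0\le1-I_c(q)\le CK_2^2\,q^2\ln^2q .
\]
If $\chi<1$, then $1-I_c(q)\ge cq^2$ for all $q\le1$.
\end{theorem}

\begin{theorem}[compressibility]\label{comp}
For every $q$ and every $\sigma\ge1$,
\[
\limsup_{\ell\to\infty}\Bigl|\frac{\Var_q(\sigma\lambda)}{\sigma\lambda}
-\frac{\Var_1(\sigma)}{\sigma}\Bigr|\le C(1+g)\,\sigma^{-1/192}.
\]
Hence the compressibility does not depend on $q$.
\end{theorem}

The upper bounds control the whole distribution, since we also show that
\begin{equation}\label{whole}
\int_0^\infty\Bigl|\int_s^\infty P_c(s',q)\,ds'-e^{-s}\Bigr|\,ds
\le2\,[1-I_c(q)] .
\end{equation}
By Theorem~\ref{bar}, the conditions $g<\infty$ and $\chi<1$ already force the
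statistics to depend on the shape: no bar is Poissonian, yet $I_c(q)\to1$. If
also $K_2<\infty$, then
\begin{equation}
\frac{1-I_c(q)}{1-I_c(1/q)}\ge\frac{cq}{\ln^2q}\qquad(q\ge2),
\end{equation}
so the symmetry suggested in Ref.~\cite{PS} fails for all large $q$. This does
not conflict with the data, which cover a range where $q/\ln^2q$ is of order
one.

The proofs express the spacing statistics through the self-energy of one site.
We then show that this self-energy is insensitive to whatever lies behind a
shell of moderate conductance. Each single Green function has anomalous scale
dependence at the transition, so we estimate only transmissions summed over
all channels. This keeps powers of $\ell$ out of the constants.

\paragraph{Closing leads.}
To close a lead means to replace $-i\gamma_a$ by $\gamma_ac_a$. The phase
$\zeta_a=(c_a+i)/(c_a-i)$ is uniform on the unit circle, and $\zeta_a=0$
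corresponds to the open lead. Let $G^o$ be the resolvent with a set $M$ of
sites open. By the resolvent identity, closing them gives
\begin{equation}\label{close}
G=G^o+2i\gamma\,G^o_{\cdot M}\,Z(1-S_MZ)^{-1}G^o_{M\cdot},\qquad
Z=\operatorname{diag}(\zeta_a).
\end{equation}
Here $S_M=1+2i\gamma G^o_{MM}$ is a contraction for $\im z\ge0$, so the
operator norm of $G^o_{MM}$ is at most $1/\gamma$. Below, $\|\cdot\|$ is the
Hilbert--Schmidt norm and $\av{\cdot}_M$ is the average over the $c_a$ with
$a\in M$.

\begin{lemma}\label{glue}
Let $\tau$ be the hopping matrix of some bonds between sites of $M$. Let $G^c$
be the resolvent with $M$ open and these bonds removed. Then
$G=G^c+G^c_{\cdot M}\Theta G^c_{M\cdot}$, where
\[
\av{\|P\Theta P'\|^{1/2}}_M\le C(\|P\|\|P'\|)^{1/2}
\]
for all matrices $P,P'$ that do not depend on the $c_a$, $a\in M$.
\end{lemma}

\proof Inserting $G^o=G^c-G^c\tau G^o=G^c-G^o\tau G^c$ in (\ref{close}) gives
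\[
\Theta=-\tau+\tau G^o_{MM}\tau
+2i\gamma(1-\tau G^o_{MM})\,Z(1-S_MZ)^{-1}(1-G^o_{MM}\tau).
\]
Every factor except $Z(1-S_MZ)^{-1}$ has bounded operator norm and is
independent of $Z$. The law of $Z$ is invariant under $Z\to\mu Z$ with
$|\mu|=1$. For a contraction $W$ and a unit vector $f$, the function
$h(\mu)=(f,(1-\mu W)^{-1}f)$ is analytic in the unit disc, with
$\operatorname{Re}h\ge0$ and $h(0)=1$. Since
$|h|^{1/2}\le\sqrt2\operatorname{Re}h^{1/2}$, the mean of $|h|^{1/2}$ over the
circle is at most $\sqrt2$. Polarization now proves the claim when $P$ is a
row and $P'$ a column. For matrices, apply this to $f^\dagger P$ and $P'f'$
with independent standard complex Gaussian vectors $f,f'$. For any matrix $W$,
the variable $|f^\dagger Wf'|$ has second moment $\|W\|^2$ and fourth moment
at most $4\|W\|^4$. By H\"older's inequality its moment of order $1/2$ is at
least a constant times $\|W\|^{1/2}$. \qed

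Assign a number $f_a$ to each lead and put
$\mathcal D(f)=\frac12\sum_{a,b}|S_{ab}|^2(f_a-f_b)^2$. If $f=0$ on $X$,
$f=1$ on $Y$ and there are no other leads, then $\mathcal D(f)=T(X,Y)$. We
need three rules.

(R1) \emph{Closing a lead does not increase $\mathcal D(f)$ on average.}
Closing the lead $0$ turns $S_{ab}$ into
$S_{ab}+S_{a0}S_{0b}\,\zeta/(1-S_{00}\zeta)$. The mean square of this is
$|S_{ab}|^2+|S_{a0}|^2|S_{b0}|^2/\theta$, where
$\theta=1-|S_{00}|^2=\sum_{a\ne0}|S_{a0}|^2$. (If $\theta=0$, nothing
changes.) The added terms contribute
$\min_{f_0}\sum_{a\ne0}|S_{a0}|^2(f_a-f_0)^2$ to $\av{\mathcal D}$, which is
at most what the lead contributed before.

(R2) \emph{Closing a lead outside $X\cup Y$ does not decrease $T(X,Y)^\beta$
on average, for any $\beta>0$.} Indeed, $S_{ab}$ is analytic in $\zeta$, so
$T(X,Y)^\beta$ is subharmonic.

(R3) \emph{Adding or removing bonds between open sites of equal $f$ changes
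$\mathcal D(f)$ by at most a constant factor.} On the open sites,
$\mathcal D=2\gamma^2\|[G,f]\|^2$. If $H$ changes by a matrix $\tau$ on these
sites that commutes with $f$, then
$[\tilde G,f]=(1-\tilde G\tau)[G,f](1-\tau\tilde G)$. The factor is therefore
at most $(1+6/\gamma)^4$. The same argument covers small changes of the
potential and of the lead strength on open sites.

We say that a conductor $U$ \emph{separates} $X$ from $Y$ if the rest of the
sample splits into parts $\Omega^\pm$ as follows. No bond joins $\Omega^-$ to
$\Omega^+$, the bonds from $U$ to $\Omega^\pm$ start in $U^\pm$, the leads $X$
lie on $\Omega^-\cup U^-$, and the leads $Y$ lie on $\Omega^+\cup U^+$.

\begin{lemma}\label{rules}
{\rm(a)} If $U$ separates $X$ from $Y$ and $0<\beta\le1$, then
$\av{T(X,Y)^\beta}\le C\av{T(U)^\beta}$, whatever other leads are attached.

For nested sets $A_0\subset\dots\subset A_j$ whose shells have disjoint
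contacts,

{\rm(b)} $\av{T(A_j\setminus A_0)}\le
Cj^{-2}\sum_{i=1}^j\av{T(A_i\setminus A_{i-1})}$,

{\rm(c)} $F(A_2\setminus A_0)\le
C\,F(A_1\setminus A_0)\,F(A_2\setminus A_1)$.
\end{lemma}

\proof (a) Close the other leads by (R2). Compare with the sample in which
$\Omega^-\cup U^-$ is open with $f=0$ and $\Omega^+\cup U^+$ is open with
$f=1$, using (R1) and Jensen's inequality. Then detach $U$ by (R3).

(b) Open the contacts of all the shells, with $f=i/j$ on both sides of the
surface of $A_i$. Apply (R1), and separate the shells by (R3).

(c) In Lemma~\ref{glue}, let $M$ be the two contact layers at the surface of
$A_1$, and let $\tau$ be the bonds through that surface. Then $G^c$ describes
two disconnected and statistically independent shells. \qed

\begin{lemma}\label{shell}
We have $\av{T(B_{2R}\setminus B_R)}\le Cg$ and $K_1\le C(1+g)$. For a
suitable $g_0$, the choice $K=K_k$ gives $F(Q_j\setminus Q_0)\le2^{-j}$ for
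all $j\ge1$ and all large $\ell$.
\end{lemma}

\proof By (R3) we may fill the hole of a shell with open sites and count them
as part of the inner contact. If a contact is split into pieces, $T^\beta$ is
at most the sum of the corresponding quantities for the pieces. We apply
Lemma~\ref{rules}(a) to each piece.

Split $\partial B_{2R}$ among its six faces. Each face is separated from the
inner contact by a block of the kind that defines $g$. This proves the first
bound.

In a bar, take one cross-sectional layer as the hole and the two adjacent
segments of length $\ell$ as the shell. The inner contact is covered by a
bounded number of cubes of radius $R=\lfloor\ell/5\rfloor$. Each of them is
separated from the outer contact by a translate of $B_{2R}\setminus B_R$. So a
segment has mean conductance at most $Cg$. Lemma~\ref{rules}(b) then gives
$\av{T(Q_1\setminus Q_0)}\le Cg/K$, and hence the bound on $K_1$.

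Finally, put $F_j=F(Q_j\setminus Q_0)$. The box $Q_1$ consists of $3^k$
translates of $Q_0$, and the corresponding translates of $Q_j$ lie in
$Q_{j+1}$. Thus $F(Q_{j+1}\setminus Q_1)\le CF_j$. Lemma~\ref{rules}(c) gives
$F_{j+1}\le C_1F_1F_j$, where $C_1\ge1$ depends only on $\gamma$. Take
$g_0=(2C_1)^{-4}$. \qed

\paragraph{Spacings and the self-energy.}
Remove a site $x$ from $\Lambda$. Let $G'$ be the resolvent of what remains,
let $n(a,b]$ count its scaled levels, and let $h$ be the indicator of the
neighbours of $x$. Then $G_{xx}=1/(v_x-\Sigma)$ with
$\Sigma(z)=z+h^TG'(z)h$. This function is independent of $v_x$ and increases
between its poles. Write $\Sigma_s=\Sigma(E+s\Delta)$ and define
\begin{align*}
w_s&=\rho(\Sigma_s)/\nu\le\kappa, &
\xi(a,b)&=\one\{\Sigma_b<\Sigma_a\},\\
m(s)&=\av{w_0\,\xi(0,s)}, &
p(s)&=\av{w_0\,\xi(0,s)\,\one\{N(0,s]=1\}} .
\end{align*}
For $a<b$, the event $\xi(a,b)=1$ requires $n(a,b]\ge1$. When we discuss a
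limit process, $m$ and $p$ denote weak limits along a further subsequence.

For $x\in B\setminus\partial B$, let $\Sigma^B$ be the self-energy in the
isolated set $B$ with $\partial B$ open. With the corresponding $G'$, put
$\Gamma=\gamma\sum_{b\in\partial B}|(G'h)_b|^2$, so that
$\Gamma\le\im\Sigma^B$. We apply Lemma~\ref{glue} first with $M$ the two
layers at the surface of $B$, and then with $M$ the neighbours of $x$ that are
not yet open. This gives
\begin{equation}\label{sig}
\av{|\Sigma-\Sigma^B|^{1/2}}_M\le C\,\Gamma^{1/2},\qquad
\av{|\Sigma^B|^{1/2}}\le C .
\end{equation}
The first bound also holds if $\Sigma$ refers to the isolated set $B$ without
leads. In that case take $M=\partial B$ and $\tau=0$.

\begin{lemma}\label{palm}
Let $g<\infty$. For $s>0$ and integers $j\ge1$,
\begin{equation}\label{var}
\Var_q(s)=s-2\int_0^sm+o(1),\qquad m(js)\le j\,m(s)+o(1).
\end{equation}
Every limit process satisfies {\rm(\ref{whole})} and
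\begin{equation}\label{I}
P_0(s)\le e^{-s},\qquad 1-I_c=\int_0^\infty p(s)\,ds .
\end{equation}
\end{lemma}

\proof Let $B$ be the cube of radius $2^j$ around $x$. With $x$ open, the
transmission from $x$ to $\partial B$ is
$4\gamma\Gamma/|u_x-i\gamma-\Sigma^B|^2$. Its mean is at most $Cg/(j-1)$, by
Lemmas~\ref{rules} and \ref{shell} applied to dyadic shells. With the second
bound in (\ref{sig}), this shows that $\Gamma(E)=\im\Sigma^B(E)\to0$ in
probability as $j\to\infty$. For fixed $B$, both $\Sigma^B$ and $\Gamma$ are
almost surely continuous at $E$. So by (\ref{sig}),
$\Sigma_s-\operatorname{Re}\Sigma^B(E)\to0$ in probability when first
$\ell\to\infty$ and then $j\to\infty$. This has three consequences.

(i) With arbitrarily small mean error, $w_s$ can be replaced by the local
weight $\rho(\operatorname{Re}\Sigma^B(E))/\nu$, where $B$ is a fixed cube. In
particular $\av{|w_s-w_0|}=o(1)$. By (\ref{LR}), we may therefore shift the
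energy arguments of a bounded quantity averaged with the weight $w_0$, at a
cost $o(1)$.

(ii) Local weights at distant sites are independent, and $\av{w_s}\to1$. So
the average of $w_s$ over $x$ tends to $1$ in the mean. By translation
invariance, $\av{w_s\Phi}=\av\Phi+o(1)$ for every bounded function $\Phi$ of
the spectrum.

(iii) Counting the nonpositive eigenvalues by means of the Schur complement
gives
\begin{equation}\label{count}
N(a,b]=n(a,b]+\one\{\Sigma_b\ge v_x\}-\one\{\Sigma_a\ge v_x\}.
\end{equation}
Since $\Sigma_b-\Sigma_a\to0$ in probability, $N(a,b]=n(a,b]$ with probability
$1-o(1)$.

Now insert $1=\sum_x|\psi_i(x)|^2$ in a sum over the scaled levels $s_i$. For
each $x$, change variables from $v_x$ to the level, using
$\partial E_i/\partial v_x=|\psi_i(x)|^2$. For any function $\Phi\ge0$ this
yields
\[
\Bigl\langle\sum_i\Phi(s_i,H)\Bigr\rangle
=\int da\,\bigl\langle w_a\,\Phi(a,H|_{v_x=\Sigma_a})\bigr\rangle .
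\]
When $v_x=\Sigma_a$, Eq.~(\ref{count}) shows that $(a,s]$ contains
$n(a,s]-\xi(a,s)$ levels. Counting ordered pairs in $N=N(0,s]$, we get
\[
\av{N(N-1)}=2\int_0^sda\,\av{w_a[n(a,s]-\xi(a,s)]}
=s^2-2\int_0^sm+o(1).
\]
Here we used (i)--(iii) and the bound on $\av{N^2}$ from (\ref{WM2}). This
proves the formula for the variance. The second statement in (\ref{var})
follows from (i) and $\xi(0,js)\le\sum_{i=1}^j\xi((i-1)s,is)$.

Next we count the last level in $(0,s]$:
\[
\Prob(N\ge1)=\int_0^sda\,
\bigl\langle w_a\bigl[\one\{n(a,s]=0\}+\xi(a,s)\one\{n(a,s]=1\}\bigr]
\bigr\rangle .
\]
In the limit this becomes $1-P_0(s)=\int_0^s(P_0+p)$. Since $p\ge0$, we obtain
$P_0\le e^{-s}$, and $s\to\infty$ gives (\ref{I}). Finally,
$|-P_0'-e^{-s}|\le p+(e^{-s}-P_0)$, which integrates to (\ref{whole}). \qed

\paragraph{Locality.}
The indicator $\xi$ is sensitive to the whole sample, so we smooth it. Let
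$\xi_t(a,b)$ be the mean of $\xi(a+tc_1,b+tc_2)$ over two independent standard
Lorentzian variables. Suppose that a real energy is Lorentzian with centre
$\operatorname{Re}z$ and width $\im z$. Then its image under $\Sigma$ is
Lorentzian with centre $\operatorname{Re}\Sigma(z)$ and width $\im\Sigma(z)$
\cite{Let}. Therefore
\begin{equation}\label{arg}
\xi_t(a,b)=\frac1\pi\arg\bigl(\Sigma_{b+it}-\overline{\Sigma_{a+it}}\bigr).
\end{equation}
Define $\xi_t^B$ by the same formula with $\Sigma^B$ in place of $\Sigma$.

As a function of either argument, $\xi$ jumps at most $2n+1$ times on an
interval with $n$ poles. By (\ref{WM2}) and
$\av{\min(1,t|c_1|)}\le C\sqrt t$, we have for $s_*\ge1$
\begin{equation}\label{smooth}
\int_0^{s_*}\!\!\int_0^{s_*}\av{|\xi-\xi_t|}\,da\,db\le Cs_*^2\sqrt t .
\end{equation}
This bound and the next lemma hold whether $\xi$ refers to $\Lambda$ or to an
isolated subset $B$ without leads. The unit $\Delta$ is always that of
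$\Lambda$.

\begin{lemma}\label{loc}
Fix $a$, $b$ and $t>0$. For a shell $B\setminus A$ in $\Lambda$, put
$\eta=t\Delta$, $y=\eta|A|$ and
$\delta=F(B\setminus A)^{1/4}(y^{-1}+y^{-1/16})$. For all large $\ell$,
\[
\frac1{|A|}\sum_{x\in A}\av{|\xi_t(a,b)-\xi_t^B(a,b)|}\le C\delta^{1/6}.
\]
\end{lemma}

\proof We may assume $\delta\le1$. Let $z=E+\omega+i\eta$ be either of the two
energies in (\ref{arg}), and put $\alpha_x=\Gamma/\im\Sigma^B\le1$. If
$|\Sigma-\Sigma^B|\le\epsilon\im\Sigma^B$ at both energies, then
$|\xi_t-\xi_t^B|\le\min(1,\epsilon)$. By (\ref{sig}), it suffices to bound the
mean of $\alpha_x^{1/2}$.

Let $G$ be the resolvent of $B$ at $z$, with $\partial B$ open, and put
\[
J=\eta\sum_{x\in A}\im G_{xx},\qquad
T_\eta=4\eta\gamma\sum_{x\in A}\sum_{b\in\partial B}|G_{bx}|^2
=4\eta\sum_{x\in A}\alpha_x\im G_{xx}\le4J .
\]
Regard $\eta$ as an extra lead on every site. Then $T_\eta$ is at most the
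transmission from the extra leads on $A$ to all leads on $\partial B$. Closing
the remaining extra leads turns the width $\gamma$ into $\gamma+\eta$. So
Lemma~\ref{rules}(a) bounds $\av{T_\eta^{1/8}}$ by
$C\av{T(B\setminus A)^{1/8}}$, taken in the model with parameters
$(E+\omega,\gamma+\eta)$. We return to $(E,\gamma)$ by (R3) on the contacts,
and by (\ref{LR}) and the Cauchy--Schwarz inequality on the other sites. The
result is $\av{T_\eta^{1/8}}\le CF(B\setminus A)^{1/2}$.

Since $\im G\le1/\eta$, Eq.~(\ref{WM}) gives $\av{J^2}\le C(y+y^2)$. Hence
\[
\av{T_\eta}\le\av{T_\eta^{1/16}(4J)^{15/16}}
\le CF(B\setminus A)^{1/4}(y+y^2)^{15/32}\le Cy\delta .
\]
Thus $\av{\alpha_x\im G_{xx}}$, averaged over $x\in A$, is at most $C\delta$.
Now $\alpha_x$ is independent of $v_x$, and the mean of $\im G_{xx}$ over
$v_x$ is at least $1/C(1+|\Sigma^B|^2)$. For $r\ge1$, we split according to
whether $|\Sigma^B|>r$ and use (\ref{sig}). This gives
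\[
\frac1{|A|}\sum_{x\in A}\av{\alpha_x^{1/2}}\le Cr^{-1/2}+Cr\delta^{1/2}.
\]
Choose $r=\delta^{-1/3}$. \qed

\paragraph{Proof of Theorem~\ref{comp}.}
Take $A=B_R$ and $B=B_{2R}$ with $R=\lfloor\ell/5\rfloor$. These sets fit into
both the cuboid and the cube of side $\ell$. In each sample put
$s_*=\sigma\lambda$ and $t=\sqrt\sigma\,\lambda$, with $\lambda=1$ for the
cube. The energies $s_*\Delta$ and $t\Delta$ are then the same in both.
Consider
\[
\bar m=\frac1{s_*}\int_0^{s_*}\av{w_0\,\xi_t(0,s)}\,ds .
\]
By (i), the integrand is the mean of $m(s+2tc_1)$ over $c_1$, up to $o(1)$.
Since $0\le m\le1+o(1)$, the number $\bar m$ differs from
$s_*^{-1}\int_0^{s_*}m$ by at most $C\sqrt{t/s_*}+o(1)=C\sigma^{-1/4}+o(1)$.

By translation invariance we may average $\bar m$ over $x\in A$. We replace
$w_0$ by its local version, and $\xi_t$ by $\xi_t^B$. In Lemma~\ref{loc} we
have $y\ge\sqrt\sigma/C$ and $F\le Cg^{1/4}$, so the error is at most
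$Cg^{1/96}\sigma^{-1/192}$. The resulting expression involves only $B$ and is
the same for both samples. Equation (\ref{var}) completes the proof. \qed

\paragraph{Proof of Theorems~\ref{bar} and \ref{slab}.}
Let $k=1$ for bars and $k=2$ for slabs, and let $\lambda\ge2$. With $K=K_k$,
choose
\[
t=\lambda^{-10},\qquad j=\lceil164\log_2\lambda\rceil,\qquad
A=Q_0,\qquad B=Q_j .
\]
The box $B$ takes up the volume fraction
\begin{equation}\label{eps}
\epsilon=[(2j+1)K_k]^k/\lambda\le C(K_k\ln\lambda)^k/\lambda .
\end{equation}
We first suppose $\epsilon\le1/4$, so that $B$ fits into $\Lambda$.

Let $\xi^\circ$ be the indicator $\xi$ of the isolated box $B$ without leads.
We have $y\ge\lambda^{-11}/C$, so Lemma~\ref{shell} gives
$\delta\le C\lambda^{-30}$. We apply (\ref{smooth}) and Lemma~\ref{loc} along
the chain $\xi,\ \xi_t,\ \xi_t^B,\ \xi^\circ_t,\ \xi^\circ$. For at least one
position of $x$ in $A$, this gives
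\begin{equation}\label{key}
\int_0^1\!da\int_0^\lambda\!ds\,\av{|\xi(a,a+s)-\xi^\circ(a,a+s)|}
\le C\lambda^{-3}+o(1).
\end{equation}
Translating this arrangement assigns a box $B(x)$ and an indicator
$\xi^\circ_x$ to every site. By (i), we may compute $m(s)$ and $p(s)$ on the
interval $(a,a+s]$ and average over $0\le a\le1$. Write $N=N(a,a+s]$.

\emph{Upper bounds.} Let $\bar\xi$ be the average of $\xi^\circ_x(a,a+s)$ over
all $x$. For $\xi_x^\circ=1$, the set $B(x)\setminus\{x\}$ must have a level
in the interval. Hence $\av{\xi_x^\circ}\le\kappa\epsilon s$ by (\ref{WM2}).
Indicators with disjoint boxes are independent, and $B(x)$ meets at most a
fraction $4\epsilon$ of the boxes. Therefore
$\av{\bar\xi^{\,2}}\le C\epsilon^2(1+s)^2$.

If $N\le1$, one half of the interval is empty. So (\ref{I}) gives
$\Prob(N\le1)\le2e^{-s/2}+o(1)$. By translation invariance and the
Cauchy--Schwarz inequality,
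\[
\av{\xi_x^\circ\one\{N\le1\}}=\av{\bar\xi\,\one\{N\le1\}}
\le C\epsilon(1+s)e^{-s/4}+o(1).
\]
Together with (\ref{key}), this bounds $\int_0^\lambda p$ by
$C\epsilon+C\lambda^{-3}$ in the limit. For $s>\lambda$ we use
$p\le2e^{-s/2}$, which follows from (ii). Since $\epsilon\ge1/\lambda$,
Eq.~(\ref{I}) yields $1-I_c\le C\epsilon$. For $\epsilon>1/4$ this is trivial.
With (\ref{eps}) and $K_1\le C(1+g)$, both upper bounds follow.

\emph{Lower bounds.} Let $\chi<1$. By Theorem~\ref{comp}, there is a
$\sigma\ge1$, independent of $q$, such that
$\Var_q(\sigma\lambda)/\sigma\lambda\le(1+\chi)/2$ for large $\ell$. By
(\ref{var}), the mean of $m$ over $[0,\sigma\lambda]$ is at least
$(1-\chi)/4$ in the limit. Suppose that $\sigma\lambda/s_0$ is an integer. The
second relation in (\ref{var}) then transfers this bound to the interval
$[0,s_0]$:
\begin{equation}\label{low}
\int_0^{s_0}m\ge\frac{1-\chi}{4}\,\frac{s_0^2}{\sigma\lambda}.
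\end{equation}
Any value up to $1$ can be matched within a factor of two by such an $s_0$.

It remains to pass from $m$ to $p$. By (iii),
\[
m(s)-p(s)=\av{w_0\,\xi(a,a+s)\,\one\{N\ge2\}}+o(1).
\]
This is at most $Cs^2+o(1)$ by (\ref{WM2}). Choosing $s_0$ to be a small
multiple of $1/\lambda$ in (\ref{low}), we find
\begin{equation}\label{crude}
1-I_c\ge c\lambda^{-3}\qquad\text{for every }\lambda\ge1 .
\end{equation}
This step needs no condition on $\epsilon$ or $K_2$.

For large $\lambda$ we have $\epsilon\le1/4$ and can do better. By (i) and
(\ref{key}), we may replace $w_0\xi$ by $\Phi$, the product of the local
weight and $\xi^\circ$. It satisfies $0\le\Phi\le\kappa$ and depends only on
the potential in $B$. Split $N=N_B+N_{B^c}$, where $N_Y$ is $\tr P$ from
(\ref{WM2}) for our interval. If $N\ge2$, then $N_{B^c}\ge1/2$ or
$N_B\ge3/2$.

Given the potential in $B$, the mean of $N_{B^c}$ is at most $\kappa s$. In
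the second case $(\tr P)^2-\tr P^2\ge N_B(N_B-1)\ge3/4$, because $0\le P\le1$.
By (\ref{WM2}), this has probability at most $C\epsilon^2s^2$. Therefore
\[
\av{\Phi\,\one\{N\ge2\}}\le2\kappa s\av\Phi+C\epsilon^2s^2 .
\]
Choose $s_0$ between $1/8\kappa$ and $1/4\kappa$. Integrating and using
(\ref{I}) and (\ref{low}), we get
\[
1-I_c\ge\int_0^{s_0}p\ge\frac12\int_0^{s_0}m-C\epsilon^2-C\lambda^{-3}
\ge\frac c\lambda-C\epsilon^2-C\lambda^{-3}.
\]
By (\ref{eps}), the first term dominates for large $\lambda$. Bounded values
of $\lambda$ are covered by (\ref{crude}). Hence $1-I_c\ge c/\lambda$, which
is $c/q$ for bars and $cq^2$ for slabs. \qed

In summary, a bounded conductance and a compressibility below one are enough
to make the critical spacing distribution depend on the shape, while the
compressibility itself does not. Up to logarithms, the distance from the
Poisson law is the fraction $\ell^3/|\Lambda|$ of the sample taken up by its
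largest cube. This fraction is $1/q$ for a bar and, with $K_2<\infty$ assumed,
the same law gives $q^2$ for a slab. That difference rules out a symmetry
between the two. Mott's argument suggests that the logarithms in the upper
bounds are really present, but we have not proved this. Our method needs the
Lorentzian component, and it does not decide whether the small-$s$ slope of
$P_c(s)$ measures the conductance, as was tested in Ref.~\cite{PS}.

\begin{thebibliography}{99}
\itemsep-2pt
\bibitem{Sh} B.~I. Shklovskii, B. Shapiro, B.~R. Sears, P. Lambrianides, and
H.~B. Shore, Phys. Rev. B {\bf 47}, 11487 (1993).
\bibitem{BMP} D. Braun, G. Montambaux, and M. Pascaud, Phys. Rev. Lett.
{\bf 81}, 1062 (1998).
\bibitem{PS} H. Potempa and L. Schweitzer, J. Phys.: Condens. Matter {\bf 10},
L431 (1998), cond-mat/9804312.
\bibitem{MRS} F. Milde, R.~A. R\"omer, and M. Schreiber, cond-mat/9909210.
\bibitem{KM} V.~E. Kravtsov and A.~D. Mirlin, Pis'ma Zh. Eksp. Teor. Fiz.
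{\bf 60}, 645 (1994).
\bibitem{KY} V.~E. Kravtsov and V.~I. Yudson, Phys. Rev. Lett. {\bf 82}, 157
(1999).
\bibitem{Mir} A.~D. Mirlin, Phys. Rep. {\bf 326}, 259 (2000).
\bibitem{Mott} N.~F. Mott, Phil. Mag. {\bf 22}, 7 (1970).
\bibitem{Mic} T. Micklitz, arXiv:1611.07271.
\bibitem{Min} N. Minami, Commun. Math. Phys. {\bf 177}, 709 (1996).
\bibitem{FZ} J. Fan and G. Zou, arXiv:2609.23389.
\bibitem{Llo} P. Lloyd, J. Phys. C {\bf 2}, 1717 (1969).
\bibitem{PSFB} S. Pilgram, P. Samuelsson, H. F\"orster, and M. B\"uttiker,
Phys. Rev. Lett. {\bf 97}, 066801 (2006).
\bibitem{Sab} C. Sabot, arXiv:2611.27863.
\bibitem{Th} D.~J. Thouless, Phys. Rev. Lett. {\bf 39}, 1167 (1977).
\bibitem{ASFH} M. Aizenman, J.~H. Schenker, R.~M. Friedrich, and
D. Hundertmark, Commun. Math. Phys. {\bf 224}, 219 (2001).
\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J.~H. Schenker, and
G. Stolz, Invent. Math. {\bf 163}, 343 (2006).
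\bibitem{CGK} J.-M. Combes, F. Germinet, and A. Klein, J. Stat. Phys.
{\bf 135}, 201 (2009).
\bibitem{SO} K. Slevin and T. Ohtsuki, Phys. Rev. Lett. {\bf 82}, 382 (1999);
cond-mat/0101272.
\bibitem{Weg} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{GV} G.~M. Graf and A. Vaghi, Lett. Math. Phys. {\bf 79}, 17 (2007).
\bibitem{DVJ} D.~J. Daley and D. Vere-Jones, {\em An Introduction to the
Theory of Point Processes}, Vol.~I, 2nd ed. (Springer, New York, 2003), Ch.~3.
\bibitem{AALR} E. Abrahams, P.~W. Anderson, D.~C. Licciardello, and
T.~V. Ramakrishnan, Phys. Rev. Lett. {\bf 42}, 673 (1979).
\bibitem{NRS} M.~L. Ndawana, R.~A. R\"omer, and M. Schreiber,
cond-mat/0111090.
\bibitem{OAI} OpenAI, {\em Pure-Point Spectrum for the Two-Dimensional
Anderson Model at Every Positive Disorder}, preprint (2026),
github.com/openai/math.
\bibitem{Let} G. Letac, Proc. Amer. Math. Soc. {\bf 67}, 277 (1977).
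\end{thebibliography}
\end{document}
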